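\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Counting the leaves of a random lemniscate tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lemniscate tree of a polynomial records how its singular lemniscates are nested. Epstein, Hanin and Lundberg stated that for $N$ i.i.d.\ zeros with a bounded density on the sphere, this tree has on average $O(N^{1/2+\e})$ branching vertices. We show that the statement is false in that generality, and we give a short proof of a corrected version, using only the Schwarz lemma and a second moment estimate. The average is $o(N)$ for every bounded density, $O(\sqrt{N\log N})$ for rotation invariant densities and for a large class of densities of bounded variation, and $O(\log^2N)$ for the uniform measure.
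\end{abstract}

\maketitle

\section{Introduction}

Arnold's extension of Hilbert's sixteenth problem asks for the topological types of the graphs of generic polynomials. For the graph of $|p|$, with $p$ a polynomial in one complex variable, Catanese and Paluszny \cite{CP} showed that the types correspond to certain labeled binary trees. Epstein, Hanin and Lundberg \cite{EHL} then asked how much such a tree typically branches. Their main result, \cite[Thm.~2]{EHL}, concerns polynomials with i.i.d.\ zeros. (We follow the text and numbering of the arXiv version.)

Our aim is a simpler proof of that result. It cannot be proved at its stated strength, because \emph{it is false for some bounded densities} (Theorem~\ref{thm:counter}). We prove instead an estimate that holds for every bounded density (Theorem~\ref{thm:poly}). Under a mild additional hypothesis, it gives the bound of \cite{EHL} with $N^\e$ improved to $\sqrt{\log N}$.

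\subsection{Lemniscate trees}\label{S:trees}
A polynomial $p$ of degree $N\ge2$ is \emph{generic} if it has $N-1$ distinct critical points whose critical values have distinct nonzero moduli. For a critical point $w$, the component of $\{|p|=|p(w)|\}$ through $w$ is then a figure eight. We call the two Jordan domains that it bounds the \emph{petals} of $w$. Each is a component of $\{|p|<|p(w)|\}$.

The vertices of the \emph{lemniscate tree} are the critical points, labeled in decreasing order of $|p|$. Each petal of $w$ that contains critical points gives $w$ one child, namely the one at which $|p|$ is largest. So $w$ is a leaf exactly when neither petal contains a critical point. As in any rooted tree with outdegrees at most two,
\begin{equation}\label{E:leaves}
\#\{\text{leaves}\}=1+\#\{\text{vertices of outdegree two}\}.
\end{equation}
We will use the following standard fact twice. If $V$ is a component of $\{|p|<t\}$, then $p:V\to D(0,t)$ is proper. If $V$ contains no critical point, this map is a covering of a disk, and hence a conformal bijection.

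\subsection{Random lemniscate trees}
Let $LT_N$ be the set of rooted nonplane trees on $\{1,\dots,N\}$ with outdegrees at most two and labels increasing away from the root. The baseline for comparison is \cite[Thm.~1]{EHL}, which is correct as stated.

\begin{thm}\label{thm:comb}
The number $X_N$ of vertices of outdegree two in a uniformly random element of $LT_N$ satisfies
\[
\E X_N=\Big(1-\frac2\pi\Big)N+O(1),\qquad \Var X_N=\Big(\frac4{\pi^2}+\frac2\pi-1\Big)N+O(1),
\]
and after standardization it converges in law to a standard Gaussian.
\end{thm}

Now let $\mu$ be a probability measure with a bounded density with respect to the uniform measure on $S^2=\C\cup\{\infty\}$. Equivalently, its planar density $f$ satisfies $f(z)\le C(1+|z|^2)^{-2}$. Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $\mu$. The polynomial $p_N(z)=\prod_j(z-\xi_j)$ is almost surely generic, and $Y_N$ denotes the number of vertices of outdegree two in its tree. The assertion of \cite[Thm.~2]{EHL} is that, for every such $\mu$ and every $\e>0$,
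\begin{equation}\label{E:claim}
\E Y_N\le C_\e N^{1/2+\e}.
\end{equation}
Our estimate involves the Cauchy transform
\[
m(z)=m_\mu(z)=\int\frac{d\mu(x)}{z-x}.
\]
Constants $C$ may depend on $\mu$ and may change from line to line.

\begin{thm}\label{thm:poly}
For every $\mu$ as above and every $N\geq2$,
\begin{equation}\label{E:main}
\E Y_N\le C\int\min\Big\{N,\frac{\log N}{|m(z)|^2}\Big\}\,d\mu(z).
\end{equation}
In particular $\E Y_N=o(N)$. Suppose moreover that, for some $\alpha\in(0,2]$,
\begin{equation}\label{E:small}
\mu\{|m|\le t\}=O(t^\alpha)\qquad\text{as }t\to0.
\end{equation}
Then $\E Y_N=O\big(N^{1-\alpha/2}(\log N)^{\alpha/2}\big)$ if $\alpha<2$, and $\E Y_N=O(\log^2N)$ if $\alpha=2$.
\end{thm}

Thus \eqref{E:claim} holds whenever \eqref{E:small} holds for all $\alpha<1$. This is the case in the usual examples.

\begin{cor}\label{cor}
We have $\E Y_N=O(\sqrt{N\log N})$ in each of the following cases:
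\begin{itemize}
\item[(a)] $\mu$ is invariant under rotations about $0$;
\item[(b)] $f$ has bounded variation, and is bounded away from zero on every bounded subset of $\{f>0\}$.
\end{itemize}
For the uniform measure on $S^2$ or on the unit disk, $\E Y_N=O(\log^2N)$.
\end{cor}

Case (b) includes all positive Lipschitz densities on $S^2$, and the uniform measure on any bounded set of finite perimeter and positive area. Some hypothesis beyond boundedness is necessary.

\begin{thm}\label{thm:counter}
There are a probability measure $\mu$ on the unit disk with bounded density and a number $\theta>1/2$ such that $\E Y_N\ge N^\theta$ for all large $N$. Hence \eqref{E:claim} fails for this $\mu$.
\end{thm}

The argument in \cite[\S3]{EHL} builds on Hanin's pairing of zeros and critical points \cite{Hanin}. It bounds the random field $p_N'/p_N$ uniformly on a small disk by an expansion of high order, locates a critical point by Rouch\'e's theorem, and traps a petal by following level curves through an annulus. We keep from \cite{EHL} the idea of examining a petal around a single zero, and from \cite{Hanin} the truncated second moment. But we start from a leaf, where the petals are already given. The Schwarz lemma then yields an inequality at a single point, and the three steps above are not needed.

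\begin{remark}
The gap in \cite[\S3]{EHL} is the reduction to the uniform measure. There the Cauchy transform $\phi$ of $\mu$ in the coordinate $w=1/z$ is discarded as insignificant. However, the leading coefficient of the mean field is $-1/w+\phi(w)=-z^2m(z)$, so $\phi$ can cancel the term that is kept. The pairing theorems of \cite{Hanin} and \cite{KS} exclude the zeros of $m$. Counting branches requires knowing how much mass lies where $m$ is small.
\end{remark}

\begin{remark}
We do not know whether every bounded density satisfies $\E Y_N=O(N^{1-\delta})$ for some $\delta>0$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{S:comb} contains a brief proof of Theorem~\ref{thm:comb}, included for completeness. Theorem~\ref{thm:poly} and Corollary~\ref{cor} are proved in Section~\ref{S:poly}, and the counterexample is built in Section~\ref{S:counter}. The three sections are independent of one another.

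\section{The uniform tree: proof of Theorem \ref{thm:comb}}\label{S:comb}

We use Harper's method of real zeros \cite{Harper}. Chow and Shiu \cite{CS} proved real-rootedness and the limit law for the same distribution, in the language of simsun permutations, and we claim no novelty here.

Put $e_N=|LT_N|$ and $y=\sum_{N\ge1}e_Nz^N/N!$. Deleting the root gives $y'=1+y+y^2/2$, so $1+y=\tan(z/2+\pi/4)$. The poles nearest to $0$ are $\pi/2$ and $-3\pi/2$. With $c=2/\pi$, it follows that
\[
e_N=2c^{N+1}N!\,(1+O(2^{-N})).
\]

A tree in $LT_N$ with $k$ vertices of outdegree two has $J=N-k$ places to attach the vertex $N+1$. These are its $k+1$ leaves, where attaching preserves $k$, and its $N-2k-1$ vertices of outdegree one, where attaching raises $k$ by one. Hence there are $J^2+k+1$ ways to attach two successive vertices, and
\[
\frac{e_{N+1}}{e_N}=\E J,\qquad \frac{e_{N+2}}{e_N}=\E J^2-\E J+N+1 .
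\]
So $\E J=c(N+1)+o(1)$ and $\Var J=(c^2+c-1)(N+1)+o(1)$. These are the required moments of $X_N=N-J$.

The same insertion rule shows that $P_N(u)=e_N\E u^{X_N}$ satisfies
\begin{align*}
P_{N+1}&=(1+(N-1)u)P_N+u(1-2u)P_N'\\
&=(1-2u)^{(N+3)/2}\frac{d}{du}\Big[u(1-2u)^{-(N+1)/2}P_N\Big].
\end{align*}
Suppose that $P_N$ has degree $D$ and only negative zeros. By Rolle's theorem $P_{N+1}$ has at least $D$ negative zeros. It has degree at most $D+1$, nonnegative coefficients and constant term $1$, so all its zeros are negative. By induction from $P_1=1$, each $X_N$ has the law of a sum of independent Bernoulli variables. Since $\Var X_N\to\infty$, Lindeberg's theorem applies. \qed

\section{Proof of Theorem \ref{thm:poly}}\label{S:poly}

For a zero $a$ of a generic polynomial $p$, define the sums over the other zeros
\[
S(a)=\sum_{b\ne a}\frac1{a-b},\qquad T(a)=\sum_{b\ne a}\frac1{|a-b|^2}.
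\]
All the geometry is in the following deterministic statement, proved in \S\ref{S:prop}.

\begin{prop}\label{prop:leaf}
The number of leaves of the lemniscate tree of $p$ is at most the number of zeros $a$ with $|S(a)|\le7\sqrt{T(a)}$.
\end{prop}

Condition on $\xi_N=z$, and put $n=N-1$ and $Z_j=1/(z-\xi_j)$ for $j\le n$. Since $f$ is bounded, $\P(|Z_j|>s)\le Cs^{-2}$. Integrating this tail bound shows that $|m|\le C$, and that the truncations $Z_j'=Z_j\mathbf 1_{\{|Z_j|\le N\}}$ satisfy
\[
\P(Z_j'\neq Z_j)\le \frac C{N^2},\qquad |\E Z_j'-m(z)|\le \frac CN,\qquad \E|Z_j'|^2\le C\log N .
\]
By independence, the variable
\[
W=\Big|\sum_jZ_j'-nm(z)\Big|+7\Big(\sum_j|Z_j'|^2\Big)^{1/2}
\]
therefore has $\E W^2\le CN\log N$. If $|S(z)|\le7\sqrt{T(z)}$, then either some $Z_j'\ne Z_j$ or $W\ge n|m(z)|$. By Markov's inequality and the bound $|m|\le C$,
\[
\P\Big(|S(z)|\le7\sqrt{T(z)}\Big)\le\frac CN+\frac{C\log N}{N|m(z)|^2}\le\frac{C\log N}{N|m(z)|^2}.
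\]
This probability is also at most $1$. Integrating in $z$ and summing over the $N$ zeros, we obtain \eqref{E:main} from \eqref{E:leaves} and Proposition~\ref{prop:leaf}.

Under \eqref{E:small}, the integral in \eqref{E:main} is
\[
\int_0^N\mu\Big\{|m|^2<\frac{\log N}s\Big\}\,ds\le\int_0^N\min\Big\{1,C\Big(\frac{\log N}{s}\Big)^{\alpha/2}\Big\}\,ds,
\]
which gives the stated rates.

For general $\mu$, dominated convergence gives $\E Y_N=o(N)$ once we know that $\mu\{m=0\}=0$. This follows from two standard facts. First, for bounded integrable $f$, the function $m$ is continuous and
\begin{equation}\label{E:sobolev}
\bar\partial m=\pi f,\qquad \nabla m\in L^2(\C)
\end{equation}
in the weak sense \cite[Ch.~4]{AIM}. Second, the gradient of a $W^{1,1}_{\rm loc}$ function vanishes almost everywhere on each level set \cite[Lem.~7.7]{GT}. Hence $f=0$ almost everywhere on $\{m=0\}$. \qed

\subsection{Proof of Proposition \ref{prop:leaf}}\label{S:prop}
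Let $w$ be a leaf and $t=|p(w)|$. Each petal of $w$ is mapped conformally onto $D(0,t)$, so it contains exactly one zero. Call the two zeros $a$ and $a'$, with $|w-a|\ge|w-a'|$. Different leaves give different zeros $a$. Indeed, if petals of two critical points share a zero, the petal at the higher level contains the closure of the other one, and so contains a critical point.

Put $r=1/(3\sqrt{T(a)})$. Every other zero is at distance at least $3r$ from $a$, so $|w-a|\ge|a-a'|/2>r$. Let $\varphi$ be the inverse of $p$ that maps $D(0,t)$ onto the petal containing $a$. Since $w$ is on the boundary of this petal, there is a point $s$ of least modulus with $|\varphi(s)-a|=r$. The Schwarz lemma gives $|\varphi(\tau s)-a|\le\tau r$ for $0\le\tau\le1$. Thus $|\varphi(s)-\varphi(\tau s)|\ge(1-\tau)r$, and letting $\tau\to1$ yields $|s\varphi'(s)|\ge r$. At $z=\varphi(s)$ this says that $|p'(z)/p(z)|\le1/r$. Hence
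\[
\Big|\sum_{b\ne a}\frac1{z-b}\Big|=\Big|\frac{p'(z)}{p(z)}-\frac1{z-a}\Big|\le\frac2r .
\]
Finally, $|z-b|\ge\frac23|a-b|$ for every zero $b\ne a$, so
\[
|S(a)|\le\frac2r+\sum_{b\ne a}\frac{r}{|a-b|\,|z-b|}\le\frac2r+\frac32\,rT(a)\le7\sqrt{T(a)}.\qquad\qed
\]

\begin{remark}
The Schwarz lemma step is a weak form of Jack's lemma \cite{Jack}. Applying univalent function theory to a branch of $p^{-1}$ is a familiar device; see Smale \cite{Smale} and Dubinin \cite{Dubinin}.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}
We verify \eqref{E:small}, using the tail bound $\mu\{|z|\ge R\}\le CR^{-2}$.

In case (a), Newton's theorem gives $m(z)=G(|z|)/z$, where $G(r)=\mu(D(0,r))$. Choose $R$ with $G(R)=1/2$. If $|m(z)|\le t$, then either $G(|z|)\le Rt$ or $|z|\ge1/(2t)$. Since $G(|\xi_1|)$ is uniform on $[0,1]$, we get $\mu\{|m|\le t\}\le Rt+Ct^2$, so $\alpha=1$ is admissible. For the uniform measure on the sphere, $m=\bar z/(1+|z|^2)$. For the unit disk, $m=\bar z$ on the support. In both cases $\alpha=2$ is admissible.

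In case (b), $\Delta m=4\pi\partial f$ is a finite measure. We use the usual truncation estimate for equations with measure data. Let $h$ be the real or the imaginary part of $m$, and let $h_t=\max(-t,\min(h,t))$. Then
\[
\int_{\{|h|\le t\}}|\nabla h|^2=\int\nabla h_t\cdot\nabla h=-\int h_t\,d(\Delta h)\le Ct .
\]
To justify the integration by parts, insert a cutoff at radius $R$. The error is $O(t\|\nabla h\|_{L^2(|z|>R)})$, which tends to $0$ by \eqref{E:sobolev}. Since $\pi f=\bar\partial m$, we conclude that $\int_{\{|m|\le t\}}f^2\le Ct$.

Next, $zm(z)-1=\int x(z-x)^{-1}d\mu(x)$ tends to $0$ at infinity, because $xf(x)$ is bounded and integrable. So $|m(z)|\ge1/(2|z|)$ outside some disk. Inside that disk $f\le Cf^2$ by hypothesis. Therefore
\[
\mu\{|m|\le t\}\le Ct+\mu\{|z|\ge1/(2t)\}\le Ct+Ct^2 .\qquad\qed
\]

\section{A density with many branches: proof of Theorem \ref{thm:counter}}\label{S:counter}

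We construct a measure with many small disks that are completely shielded from the field of the mass outside them. Each such disk is likely to contain a leaf. The construction iterates the block below, which is built in \S\ref{S:block}. Write $\D=D(0,1)$.

\begin{prop}\label{prop:block}
There are finitely many disjoint disks $B_j=D(z_j,8\rho_j)\subset\D$ with $\sum_j\rho_j>1$, and a positive measure $\nu$ with bounded density carried by $\D\setminus\bigcup_jB_j$, such that $\sigma=\nu+\sum_j\rho_j^2\delta_{z_j}$ is a probability measure and
\[
m_\sigma(z)=\frac1z\quad(|z|>1),\qquad m_\sigma(z)=\frac{\rho_j^2}{z-z_j}\quad(z\in B_j\setminus\{z_j\}).
\]
\end{prop}

\noindent{\bf Step 1: the measure.} We repeatedly replace each point mass by a rescaled copy of $\sigma$, which does not change the field outside that copy. This is a Moran construction \cite{Moran}, and it uses the idea of neutral inclusions from the theory of composites \cite{Hashin}.

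Let $L_j(z)=z_j+\rho_jz$. For a word $\omega=j_1\cdots j_k$, possibly empty, put
\[
L_\omega=L_{j_1}\circ\dots\circ L_{j_k},\qquad\rho_\omega=\rho_{j_1}\cdots\rho_{j_k},\qquad B_\omega=L_\omega(D(0,8)).
\]
For a measure $\lambda$, write $\lambda_\omega=\rho_\omega^2(L_\omega)_*\lambda$. This operation preserves the supremum of a density, and $m_{\lambda_\omega}\circ L_\omega=\rho_\omega m_\lambda$. Define
\[
\mu=\sum_\omega\nu_\omega .
\]
We have $\sum_j\rho_j^2\le1/64$ by comparing areas, and $\nu(\C)=1-\sum_j\rho_j^2$. So $\mu$ is a probability measure on $\D$. The summands are carried by disjoint sets, so $\mu$ has a bounded density.

We claim that for every nonempty word $\omega$,
\begin{equation}\label{E:shield}
\mu-\mu_\omega\ \text{ has no mass in $B_\omega$, and its Cauchy transform vanishes there.}
\end{equation}
The series $\sum_\omega(\sigma-\delta_0)_\omega$ converges in total variation and telescopes to $\mu-\delta_0$. Hence the transform of $\mu-\delta_0$ vanishes for $|z|>1$. For one-letter words, \eqref{E:shield} now follows from
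\[
\mu-\mu_j=(\sigma-\rho_j^2\delta_{z_j})+\sum_{i\ne j}(\mu-\delta_0)_i .
\]
For longer words it follows by induction from $\mu-\mu_{j\omega}=(\mu-\mu_j)+(\mu-\mu_\omega)_j$.

\medskip
\noindent{\bf Step 2: a shielded disk is likely to contain a leaf.} Let $B_\omega=D(c,8\rho)$, and suppose that $N\rho^2\ge A^2\log N$, where $A$ is a large constant and $N\ge3$. By \eqref{E:shield}, the number $n$ of zeros of $p_N$ in $B_\omega$ is binomial with mean $N\rho^2$, and these zeros all lie in $D(c,\rho)$. Put
\[
g(z)=\sum_{\xi_i\notin B_\omega}\frac1{z-\xi_i},\qquad H=\max_{|z-c|\le5\rho}|g(z)|.
\]
For $z\in D(c,7\rho)$, the variable $g(z)$ is a sum of $N$ independent terms, each of mean zero by \eqref{E:shield}. So
\[
\E|g(z)|^2\le N\int_{|x-z|\ge\rho}\frac{d\mu(x)}{|z-x|^2}\le CN\log N .
\]
The mean value inequality gives $H^2\le(4\pi\rho^2)^{-1}\int_{D(c,7\rho)}|g|^2$. Therefore
\[
\E(\rho H)^2\le C\rho^2N\log N\le CA^{-2}(N\rho^2)^2,
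\]
with $C$ independent of $A$, $N$ and $\omega$. Fix $A$ large enough. By Chebyshev's inequality, with probability at least $1/2$ we have
\[
n\ge N\rho^2/2\ge2\qquad\text{and}\qquad6\rho H\le N\rho^2/4 .
\]

On this event, let $|z-c|=5\rho$ and $|z'-c|\le\rho$. Each of the $n$ inner zeros is at least twice as far from $z$ as from $z'$. The product of the remaining factors of $p_N$ has logarithmic derivative $g$. Hence
\[
\log|p_N(z)|-\log|p_N(z')|\ge n\log2-6\rho H>0 .
\]
So for a suitable $t$, a component $V$ of $\{|p_N|<t\}$ contains $D(c,\rho)$ and lies in $D(c,5\rho)$. It contains at least two zeros, and hence a critical point, by \S\ref{S:trees}. Let $w$ be the critical point in $V$ at which $|p_N|$ is least. The petals of $w$ lie in $V$, and $|p_N|<|p_N(w)|$ on them, so they contain no critical point. Thus $w$ is a leaf.

\medskip
\noindent{\bf Step 3: counting the disks.} Since $\sum_j\rho_j>1>\sum_j\rho_j^2$, there is a $d\in(1,2)$ with $\sum_j\rho_j^d=1$. Let $\eta=\min_j\rho_j$ and $r=A\eta^{-1}\sqrt{(\log N)/N}$, with $N$ so large that $r<1$. Consider the words with $\rho_\omega\le r$ that have no proper prefix with this property. Their disks $B_\omega$ are disjoint, and Step 2 applies to each of them because $\rho_\omega>\eta r$. The sum of $\rho_\omega^d$ over these words is $1$, so there are at least $r^{-d}$ of them. By \eqref{E:leaves},
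\[
\E Y_N+1\ge\frac{r^{-d}}2=\frac12\Big(\frac{\eta}{A}\Big)^d\Big(\frac N{\log N}\Big)^{d/2}.
\]
Theorem~\ref{thm:counter} follows for any $\theta\in(1/2,d/2)$. \qed

\subsection{Proof of Proposition \ref{prop:block}}\label{S:block}
We construct the logarithmic potential first. Let $M$ be large and $F(z)=10\sin(\pi e^{Mz})$. For $j=(k,l)$, with integers $e^{M/2}\le k\le e^{2M/3}$ and $0\le l\le M/20$, put
\[
z_j=\frac{\log k+2\pi il}{M},\qquad \rho_j=\frac1{1600Mk}.
\]
Then $|z_j|<3/4$, and for large $M$
\[
\sum_j\rho_j\ge\frac M{20}\cdot\frac{M/6-1}{1600M}>1 .
\]

Near $z_j$ use the coordinate $s=(z-z_j)/(160\rho_j)=10Mk(z-z_j)$. The disks $\Delta_j=\{|s|\le1\}$ are disjoint, since $\log(1+1/k)\ge1/(2k)$, and they lie in $\{|z|<0.9\}$. On $\Delta_j$ we have $|F|=10|\sin x|$, where $x=\pi k(e^{s/(10k)}-1)$. The power series give $|x-\pi s/10|\le0.06\,|\pi s/10|$ and $|\sin x-x|\le0.02\,|x|$. Hence
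\begin{equation}\label{E:F}
2|s|\le|F|\le4|s|\qquad\text{on }\Delta_j .
\end{equation}

Let $\kappa=e^{-M}/80$. Then $\rho_j^2\le\kappa/2$. Since $|F|\le10\exp(\pi e^M)$ on $\overline\D$, we also have $0\le\kappa\log^+|F|\le1/20$ there. Define
\[
v=\begin{cases}\max\big(\kappa\log|F|,\ \rho_j^2\log|s|\big)&\text{on }\Delta_j,\\
\kappa\log^+|F|&\text{off }\bigcup_j\Delta_j.\end{cases}
\]
By \eqref{E:F}, $v=\kappa\log|F|$ near each $\partial\Delta_j$, so $v$ is subharmonic. For $|s|\le1/16$, \eqref{E:F} gives
\[
\kappa\log|F|\le\tfrac\kappa2\log|s|\le\rho_j^2\log|s| .
\]
Thus $v=\rho_j^2\log|z-z_j|+\mathrm{const}$ on $D(z_j,10\rho_j)$.

Next define
\[
u=\begin{cases}v-\frac1{10},&|z|\le0.9,\\
\max\big(v-\frac1{10},\ \log|z|\big),&0.9\le|z|\le1,\\
\log|z|,&|z|\ge1.\end{cases}
\]
On the middle annulus, $v-\frac1{10}$ takes values in $[-\frac1{10},-\frac1{20}]$, while $\log0.9<-\frac1{10}$ and $\log0.96>-\frac1{20}$. So $u$ is subharmonic, and it equals $\log|z|$ for $|z|\ge0.96$.

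The Riesz measure $\sigma_0=\Delta u/(2\pi)$ is therefore a probability measure on $\{|z|\le0.96\}$. Its logarithmic potential is $u$, because the difference is harmonic in $\C$ and tends to $0$ at infinity. Hence $m_{\sigma_0}=2\partial u$, which equals $1/z$ for $|z|>0.96$ and $\rho_j^2/(z-z_j)$ on $D(z_j,10\rho_j)\setminus\{z_j\}$. Moreover $\sigma_0=\nu_0+\sum_j\rho_j^2\delta_{z_j}$, where $\nu_0\ge0$ has no mass in the disks $D(z_j,10\rho_j)$.

Finally, let $\nu$ be the convolution of $\nu_0$ with the uniform probability measure on $D(0,\eta)$, where $\eta=\min_j\rho_j<0.04$. It has a bounded density and is carried by $\D\setminus\bigcup_jB_j$. By the mean value property, $m_\nu=m_{\nu_0}$ on each $B_j$ and for $|z|>1$. \qed

\end{document}
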